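\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathbf I}
\newcommand{\D}{\mathcal D}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title[Dehn functions without bounded geometry]{Geometric and Combinatorial Dehn Functions\\ without Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the geometric Dehn function of an arbitrary length space, if finite, is equivalent to the combinatorial Dehn function of its Rips complex. For fillings of $k$-cycles, in a complete length space with Euclidean isoperimetric inequalities at small scales, the two functions agree up to logarithmic factors, and the factors we obtain are optimal for every $k$. The method also shows that Lipschitz connectivity implies Euclidean isoperimetric inequalities in every complete metric space.
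\end{abstract}

\maketitle

\section{Dehn functions of metric spaces and their comparison}

Let $X$ be a metric space. The area of a Lipschitz disc in $X$ is the Hausdorff 2-measure of its image, counted with multiplicity. The area of a Lipschitz loop $\gamma$ is the infimum of the areas of the Lipschitz discs which extend it, and the geometric Dehn function of $X$ is
$$
\delta_X(x)=\sup_{l(\gamma)\le x}\operatorname{area}(\gamma).
$$
No triangulation is available in this generality. Its place is taken by the Rips complex $P_r$, whose simplices are the finite subsets of $X$ of diameter at most $r$. A filling of an edge loop $w$ in $P_r$ is a simplicial map from a triangulated disc to $P_r$ whose boundary reads $w$, up to repetitions of consecutive vertices. Its area is the number of triangles which are not collapsed, as for the degenerate van Kampen diagrams of \cite{Bu}. The combinatorial Dehn function $\delta_r(n)$ is the supremum of the least filling areas of the loops with at most $n$ edges.

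Both functions have analogues for cycles of a fixed dimension $k\ge1$. Let $X$ be complete, let $\I_j(X)$ be the group of integral $j$-currents \cite{AK}, and let $\M$ denote mass. For a cycle $z\in\I_j(X)$, let $\Fill(z)$ be the infimum of the masses of the integral currents with boundary $z$. Put
$$
F_X(x)=\sup\{\Fill(z)\mid z\text{ a $k$-cycle},\ \M(z)\le x\}.
$$
A $j$-chain \emph{at scale $r$} is a finite integer combination $c$ of tuples $(x_0,\dots,x_j)$ of diameter at most $r$, which we call simplices. Its boundary is the usual one, and $|c|$ is the sum of the absolute values of its coefficients. For $r\le s$, put
$$
F_{r,s}(x)=\sup_c\ \inf\{|b|\mid b\text{ a chain at scale }s,\ \partial b=c\},
$$
where $c$ ranges over the $k$-cycles at scale $r$ with $|c|\le x$. All these functions may take the value $\infty$. We write $f\prec g$ if $f(x)\le Cg(Cx+C)+Cx+C$ for some $C$, and $f\equiv g$ if also $g\prec f$.

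Burillo \cite{Bu} and Bridson \cite{Br} proved that a simply connected riemannian manifold has the same Dehn function as any group acting on it properly discontinuously, cocompactly and by isometries. Cocompact versions in higher dimensions are found in \cite[10.3]{Ep} and \cite{Gf}. Lytchak, Wenger and Young \cite[Theorem 1.1]{LWY} removed the group. They proved the equivalence for locally compact geodesic spaces which have finite Dehn function and are Lipschitz 1-connected up to some scale, together with a version for Sobolev discs under a local quadratic isoperimetric inequality. In higher dimensions, Basso, Wenger and Young \cite{BWY} extended the deformation theorem, on which such comparisons rest, to spaces of finite Nagata dimension.

Our purpose is to find what remains true without compactness or finite dimension. For discs, the equivalence survives intact.

\begin{theorem}\label{discs}
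Let $X$ be a length space and let $r>0$. Then $\delta_r\prec\delta_X$. If $\delta_X(6r)$ is finite, then $\delta_r\equiv\delta_X$.
\end{theorem}

Some finiteness has to be assumed, because $P_r$ does not see holes much smaller than $r$. The combinatorial function is a quasi-isometry invariant \cite[III.H.2]{BH}, so $\delta_X$ is a quasi-isometry invariant among all length spaces for which it is finite. For a manifold with an action of a group $G$ as above, $\delta_X$ is finite by compactness and $\delta_r\equiv\delta_G$ for large $r$, which gives back the theorem of \cite{Bu}.

For cycles we assume the analogue of a local quadratic isoperimetric inequality. Say that $X$ satisfies $(E_k)$, with constants $A\ge1$ and $\rho>0$, if
$$
\Fill(z)\le A\,\M(z)^{(j+1)/j}
$$
for every $j$-cycle $z$ with $1\le j\le k$ and $\M(z)\le\rho^j$.

\begin{theorem}\label{chains}
Let $X$ be a complete length space which satisfies $(E_k)$. There is $\kappa=\kappa(k,A)$ with the following property. If $0<\kappa r\le s\le\rho/\kappa$, then there is $C=C(k,A,\rho,r,s)$ such that, for all $x\ge2$,
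\begin{align}
F_{r,s}(x)&\le C\,G(x)\log^{k+1}G(x),\qquad\text{where }G(x)=x+F_X(Cx),\label{first}\\
F_X(x)&\le C\,F_{r,s}(Cx\log^kx)+Cx\log^kx.\label{second}
\end{align}
If $k=1$, the logarithms can be deleted from \eqref{second}.
\end{theorem}

If $X$ is doubling at scales below $\rho$, as a cocompact manifold is, the proof gives both inequalities without logarithms. In general the equivalence is false, already for $k=1$, and neither logarithmic loss can be reduced.

\begin{theorem}\label{sharp}
In each of the following cases there is a proper contractible geodesic space $X$, with $F_X$ finite, which satisfies $(E_k)$ with constants depending only on $k$ and has the stated property.
\begin{enumerate}
\item Let $k\ge1$, and let $h(x)=o(x\log^{k+1}x)$ be positive and nondecreasing. For all $0<r\le s$ and all $C$, there are arbitrarily large $x$ with
$$F_{r,s}(x)>C\,h\bigl(Cx+CF_X(Cx)\bigr)+Cx.$$
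\item Let $k\ge2$, and let $g(x)=o(x\log^kx)$ be positive and nondecreasing. For all $r,s$ as in Theorem \ref{chains} and all $C$, there are arbitrarily large $x$ with
$$F_X(x)>C\,F_{r,s}\bigl(Cg(Cx)\bigr)+Cx\log^kx.$$
\end{enumerate}
\end{theorem}

These examples have very irregular filling functions. We do not decide what the optimal loss is when $F_X$ is a polynomial.

A space is \emph{Lipschitz $k$-connected up to scale} $\rho_1\le\infty$ if there is $a$ such that, for $0\le j\le k$ and $\ell<\rho_1$, every $\ell$-Lipschitz map from $S^j$ to it has an $a\ell$-Lipschitz extension to the ball. Our last result shows that Theorem \ref{chains} covers these spaces as well.

\begin{theorem}\label{lip}
A complete metric space which is Lipschitz $k$-connected up to scale $\rho_1$ satisfies $(E_k)$ with $\rho=\rho_1/A$, where $A$ depends only on $k$ and $a$.
\end{theorem}

For $\rho_1=\infty$ this answers a question stated in \cite[\S1.1]{BWY}, where it is settled for spaces of finite Nagata dimension.

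Logarithms of this kind occur in Gromov's work on systoles \cite[6.4]{Gr1}. An $n$-dimensional homology class of large systolic volume $v$ is represented there by a real cycle of norm at most $Cv\log^nv$, and by an integral cycle with at most $Cv\exp(C\sqrt{\log v})$ simplices. We need the first bound with integer coefficients and for chains with prescribed boundary. This comes from the Pushing Lemma of Section 2. Theorems \ref{chains} and \ref{lip} are deduced in Section 3. Section 4, which is independent of the rest, proves Theorem \ref{discs}, and Section 5 contains the examples. The letter $C$ denotes a constant which may change from line to line.

\section{Technical Lemmas}

In this section and the next, $X$ is complete and balls are closed. As in \cite{AK}, the mass measure $\|T\|$ of a current is concentrated on its support $\spt T$. The elements of $\I_0(X)$ are the finite integer combinations of points. We put $\I_{-1}(X)=\mathbb Z$, with the absolute value as mass and with empty supports, and we let $\partial\colon\I_0(X)\to\mathbb Z$ be the sum of the coefficients. Three standard facts will be used.

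\begin{enumerate}
\item[(F1)] Let $T\in\I_q(X)$ with $q\ge1$, let $B_t=B(x,t)$, and let $m(t)=\|T\|(B_t)$. For almost every $t$, the current $T\res B_t$ is integral and $\partial(T\res B_t)-(\partial T)\res B_t$ has mass at most $m'(t)$ \cite[Theorems 5.6 and 5.7]{AK}.
\item[(F2)] A series of integral currents with summable masses converges to an integer rectifiable current, which is integral if its boundary has finite mass \cite{AK}.
\item[(F3)] Let $z$ be a $q$-cycle with bounded support, and let $H\colon[0,1]\times\spt z\to X$ be $\alpha$-Lipschitz in space and $\beta$-Lipschitz in time. Then $H_{1\#}z-H_{0\#}z$ bounds an integral current of mass at most $C_q\alpha^q\beta\,\M(z)$, supported in the closure of the image of $H$ \cite[\S2]{We1}, \cite[\S3]{BWY}.
\end{enumerate}

We pass between currents and simplicial chains through a double complex, as in Weil's proof of the de Rham theorem \cite{Wl}. For $p,q\ge-1$, let $\D_{p,q}$ be the group of finite sums
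$$
w=\sum_\sigma\sigma\otimes T_\sigma,\qquad\sigma\in X^{p+1},\quad T_\sigma\in\I_q(X).
$$
The boundary of a vertex is the empty tuple. Thus $\D_{-1,q}=\I_q(X)$, and $\D_{p,-1}$ is the group of simplicial $p$-chains. The boundary operators of the first and second factors are denoted $\partial'$ and $\partial''$, and they commute. Put $|w|=\sum\M(T_\sigma)$ and $\spt w=\bigcup\spt T_\sigma$. We say that $w$ has \emph{width} at most $d$ if, whenever $T_\sigma\ne0$, each vertex of $\sigma$ is within $d$ of the other vertices and of every point of $\spt T_\sigma$. This property is preserved by sums, by $\partial'$ and by $\partial''$.

Our substitute for the Pushing Lemma of \cite{Bu} makes no projections. It cuts a current into small pieces and labels each piece with a nearby point, and the difficulty is to limit the boundary created by the cuts. We choose the radii by the region growing method of \cite{LR} and \cite{GVY}. For $N\ge2$, call a set \emph{$N$-coverable} if it is covered by finitely many balls $B(z_i,1)$ such that no point lies in more than $N$ of the balls $B(z_i,2)$. In particular, a union of $N$ unit balls is $N$-coverable.

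\begin{lemma}[Pushing Lemma]\label{push}
Let $w\in\D_{p,q}$, with $q\ge0$ and $\partial'w=0$, have width at most $d$ and $N$-coverable support. Put $\lambda=\log(1+N)$. Then $w=\partial'u$ for some $u\in\D_{p+1,q}$ of width at most $d+2$, with $\spt u\subset\spt w$ and
$$
|u|\le|w|,\qquad|\partial''u|\le|\partial''w|+4\lambda|w|.
$$
If $q=0$, then $|\partial''u|\le|w|$.
\end{lemma}

\begin{proof}
We will choose radii $t_i\in(1,2)$ and put
$$
U_i=B(z_i,t_i)\setminus\bigcup_{l<i}B(z_l,t_l),\qquad
u=\sum_{i,\sigma}(z_i,\sigma)\otimes(T_\sigma\res U_i).
$$
We have $\partial(z_i,\sigma)=\sigma-(z_i,\partial\sigma)$. Since restriction to $U_i$ is additive and $\partial'w=0$, it follows that $\partial'u=w$. The assertions about the width, the support and $|u|$ hold for any radii, and so does the last one.

Let $q\ge1$, let $\nu=\sum\|T_\sigma\|$, and let $\beta_i=\nu(B(z_i,2))/N$, so that $\sum\beta_i\le|w|$. Suppose that $t_1,\dots,t_{i-1}$ have been chosen, and that the restrictions of the $T_\sigma$ to the complement of $U_1\cup\dots\cup U_{i-1}$ are integral. Put
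$$
m(t)=\nu\bigl(B(z_i,t)\setminus(U_1\cup\dots\cup U_{i-1})\bigr).
$$
We claim that $m'(t)\le\lambda(m(t)+\beta_i)$ on a subset of $(1,2)$ of positive measure. This is clear if $\beta_i=0$. If $\beta_i>0$ and the claim failed, the monotone function $\log(m+\beta_i)$ would increase by more than $\lambda$ on $[1,2]$. That is impossible, because $\beta_i\le m+\beta_i\le(1+N)\beta_i$.

Choose $t_i$ in this subset so that (F1) applies to all the restricted currents. Cutting them along the sphere of radius $t_i$ gives integral currents, and increases the total mass of the boundaries by at most
$$
2m'(t_i)\le2\lambda\bigl(\nu(U_i)+\beta_i\bigr).
$$
The sum of these increments is at most $4\lambda|w|$.
\end{proof}

We will apply this lemma once in each dimension, in the spirit of the nested separating sets of \cite{Pa2} and \cite{Al}. A \emph{staircase} is a sequence $u_j\in\D_{j,k-j}$, $0\le j\le k$, with $\partial'u_{j+1}=\partial''u_j$ for $j<k$. We say that it \emph{joins} the current $z=\partial'u_0$ to the simplicial chain $c=\partial''u_k$. Both are cycles, $\M(z)\le|u_0|$ and $|c|\le|u_k|$. If the $u_j$ have width at most $d$, then $c$ is at scale $d$.

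\begin{lemma}\label{stairs}
Let $K$ be $N$-coverable and let $\lambda=\log(1+N)$.
\begin{enumerate}
\item[(a)] Every $k$-cycle $z$ supported in $K$ is joined to a simplicial cycle by a staircase of width at most $2k+2$, supported in $\spt z$, with $|u_j|\le(4\lambda)^j\M(z)$.
\item[(b)] Suppose that a staircase of width at most $d$, with $|u_j|\le\lambda^jm$, joins $\partial T$ to $c$, and that the staircase and the integral current $T$ are supported in $K$. Then $c=\partial b$ for a chain $b$ at scale $d+2k+4$ with
$$|b|\le C_k\lambda^k\bigl(m+\lambda\M(T)\bigr).$$
\item[(c)] If $X$ is a Banach space and a staircase of width at most $d$ joins $z$ to $0$, then $\Fill(z)\le C_{k,d}\sum|u_j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply the Pushing Lemma to $z$ to obtain $u_0$, and to $\partial''u_j$ to obtain $u_{j+1}$. Each of these inputs is killed by both $\partial'$ and $\partial''$, so $|\partial''u_j|\le(4\lambda)^{j+1}\M(z)$ by induction.

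(b) Use the Pushing Lemma to find $v_j\in\D_{j,k+1-j}$, $0\le j\le k+1$, with
$$
\partial'v_0=T,\qquad\partial'v_{j+1}=u_j-\partial''v_j.
$$
This is possible because $\partial'(u_0-\partial''v_0)=\partial T-\partial T=0$, and for $j\ge1$,
$$
\partial'(u_j-\partial''v_j)=\partial''u_{j-1}-\partial''(u_{j-1}-\partial''v_{j-1})=0.
$$
The chain $b=\partial''v_{k+1}$ is at the required scale, and $\partial b=\partial''u_k=c$. Put $a_j=|\partial''v_j|$. Then $a_0\le m+4\lambda\M(T)$, and for $j<k$,
$$
a_{j+1}\le|\partial'u_{j+1}|+4\lambda(|u_j|+a_j)\le(k+5)\lambda^{j+1}m+4\lambda a_j.
$$
Hence $a_k\le C_k\lambda^k(m+\lambda\M(T))$. The last step involves 0-currents, so $|b|\le|u_k|+a_k$.

(c) Put $v_{k+1}=0$. For $j=k,\dots,0$ we find $v_j\in\D_{j,k+1-j}$, of width at most $d$, with $\partial''v_j=u_j-\partial'v_{j+1}$. The right hand side is killed by $\partial''$, by the computation in (b) with the two operators exchanged. So the coefficient of each simplex in it is a cycle, and we cone this cycle off from the first vertex of the simplex. The bound on the width is kept because balls are convex, and the mass is multiplied by at most $C_kd$, by (F3). Finally, $\partial'v_0$ has boundary $\partial'u_0=z$.
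\end{proof}

To make use of this we need to bound $N$ in terms of mass, and long thin parts of a current prevent such a bound. The next lemma removes them. It is a form of the thick--thin decomposition of Wenger \cite{We1}, \cite{We2}, which goes back to \cite{Gr1} and \cite[Theorem 10.6]{AK}. Fix $\theta=\frac12(k+1)^{-k-1}(3A)^{-k}$. Call $T\in\I_j(X)$ \emph{thick up to scale $\tau$} if $\|T\|(B(x,t))\ge\theta t^j$ whenever $x\in\spt T$, $t\le\tau$, and $B(x,t)$ misses $\spt\partial T$.

\begin{lemma}\label{thick}
Let $1\le j\le k+1$, let $X$ satisfy $(E_{j-1})$, and let $0<\tau\le\rho$ be finite. Every $T\in\I_j(X)$ can be written as $T'+\sum y_n$, where $T'$ is thick up to scale $\tau$, the $y_n$ are cycles, and
$$
\M(T')\le\M(T),\qquad\M(y_n)\le\tau^j,\qquad\sum\M(y_n)\le2\M(T).
$$
\end{lemma}

\begin{proof}
Say that a cycle $y$ with $\M(y)\le\tau^j$ is removable from $S$ if
$$
\M(S-y)+\tfrac12\M(y)\le\M(S).
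$$
Put $T_0=T$ and $T_{n+1}=T_n-y_n$, where $y_n$ is removable from $T_n$ and has at least half the supremum of the masses of such cycles. Then $\sum\M(y_n)\le2\M(T)$, so $T_n$ converges in mass to an integral current $T'$ with $\M(T')\le\M(T)$. No cycle $y$ is removable from $T'$ with strict inequality. Indeed, it would be nonzero and removable from $T_n$ for all large $n$, whereas $\M(y_n)\to0$.

Let $x$ and $t$ be as in the definition of thickness, put $m(e)=\|T'\|(B(x,e))$, and suppose that $m(t)<\theta t^j$. For almost every $e\in(0,t)$, the cycle $\partial(T'\res B(x,e))$ has mass at most $m'(e)$. It has no filling $Q$ with $\M(Q)<m(e)/3$, since otherwise $T'\res B(x,e)-Q$ would be removable with strict inequality. If $j=1$, this cycle is therefore nonzero, and $m'(e)\ge1$. If $j\ge2$, then either $m'(e)>\rho^{j-1}$ or $A\,m'(e)^{j/(j-1)}\ge m(e)/3$. Since $0<m(e)\le\rho^j$, in all cases
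$$
m'(e)\ge\bigl(m(e)/3A\bigr)^{(j-1)/j}.
$$
Integration gives $m(t)\ge j^{-j}(3A)^{1-j}t^j$, a contradiction.
\end{proof}

We also need to turn simplices into currents. Let $\kappa_0\ge1$. A \emph{$\kappa_0$-realization} of a family of simplices, closed under taking faces, is a chain map $\phi$ into $\I_*(X)$ with the following properties. It sends each vertex to the corresponding point. It sends each $j$-simplex $\sigma$, $j\ge1$, to a current of mass at most $\kappa_0(\diam\sigma)^j$, supported within $\kappa_0\diam\sigma$ of each vertex of $\sigma$.

Given such a $\phi$ and a $k$-cycle $c=\sum c_\sigma(x_0,\dots,x_k)$ at scale $r$, put
\begin{equation}\label{AW}
u_j=\epsilon_j\sum c_\sigma\,(x_0,\dots,x_j)\otimes\phi(x_j,\dots,x_k),
\end{equation}
where $\epsilon_k=1$ and $\epsilon_j=(-1)^{j+1}\epsilon_{j+1}$. This is a staircase, because the Alexander--Whitney diagonal is a chain map and $\partial c=0$. It joins $\epsilon_0\phi(c)$ to $c$, has width at most $2\kappa_0r$, and satisfies $|u_j|\le\kappa_0r^{k-j}|c|$.

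\begin{lemma}\label{real}
Let $X$ be a length space satisfying $(E_k)$. For some $\kappa_0=\kappa_0(k,A)$, the simplices of dimension at most $k+1$ and diameter at most $\rho/\kappa_0$ have a $\kappa_0$-realization.
\end{lemma}

\begin{proof}
Send an edge of diameter $d$ to a path of length at most $2d$. Let $\sigma$ have dimension $j\ge2$ and diameter $d$. By induction, $\phi(\partial\sigma)$ is a cycle of mass at most $Cd^{j-1}$, supported within $Cd$ of the vertices. If it is zero, put $\phi(\sigma)=0$. Otherwise, for $d/\rho$ small, $(E_k)$ and Lemma \ref{thick} give a filling $\phi(\sigma)$ of mass at most $C'd^j$ which is thick up to scale $2(C'/\theta)^{1/j}d$. By thickness, it lies within $(C'/\theta)^{1/j}d$ of the support of its boundary.
\end{proof}

The last lemma replaces the deformation theorem. We discretize a thick cycle at all dyadic scales. At the scale $2^{-l}$ the loss is only a power of $l$, so the errors can be summed.

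\begin{lemma}\label{approx}
Let $z$ be a $k$-cycle which is thick up to scale $t$, and put $v=\M(z)/t^k$. Let $\phi$ be a $\kappa_0$-realization of the simplices of dimension at most $k+1$ and diameter at most $(4k+6)t$. Then there is a $k$-cycle $c$ at scale $(2k+2)t$ with
$$
|c|\le Cv\log^k(2+v),\qquad\Fill(z-\phi(c))\le Ct^{k+1}v\log^k(2+v),
$$
where $C$ depends only on $k$, $\theta$ and $\kappa_0$.
\end{lemma}

\begin{proof}
Put $t_l=2^{-l}t$ and $v_l=2^{kl}v$, and let $X_l$ be $X$ with its metric divided by $t_l$. In $X_l$ the cycle $z$ has mass $v_l$. By thickness, a subset of $\spt z$ with mutual distances greater than 1 in $X_l$ has at most $2^kv_l/\theta$ points. So $\spt z$ is $N_l$-coverable in $X_l$, with $N_l=2+2^kv_l/\theta$, and
$$
\lambda_l=\log(1+N_l)\le C(1+l)\log(2+v).
$$
Lemma \ref{stairs}(a), applied in $X_l$, gives a staircase $u^l$ joining $z$ to a cycle $c_l$ with $|c_l|\le C\lambda_l^kv_l$. In $X$, this cycle is at scale $(2k+2)t_l$.

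The staircase $u^l-u^{l+1}$ joins $0$ to $c_l-c_{l+1}$. In $X_l$ it has width at most $2k+2$, and its $j$-th term has norm at most $C\lambda_{l+1}^jv_l$. Lemma \ref{stairs}(b), with $T=0$ and $N=N_{l+1}$, gives $c_l-c_{l+1}=\partial b_l$ with $|b_l|\le C\lambda_{l+1}^kv_l$. In $X$, the chain $b_l$ is at scale $(4k+6)t_l$, and so
\begin{equation}\label{sum}
\M(\phi(b_l))\le C\,2^{-l}\lambda_{l+1}^k\,t^{k+1}v.
\end{equation}

Now embed $X$ isometrically in a Banach space $E$. The difference between $u^l$ and the staircase \eqref{AW} of $c_l$ joins $z-\epsilon_0\phi(c_l)$ to $0$. By Lemma \ref{stairs}(c), applied after dividing the norm by $t_l$, this cycle has a filling in $E$ whose mass obeys a bound of the form \eqref{sum}. Hence $\epsilon_0\phi(c_l)\to z$ weakly in $E$, and also in $X$, since real Lipschitz functions extend from $X$ to $E$. It follows that
$$
\partial\sum_{l\ge0}\phi(b_l)=\phi(c_0)-\epsilon_0z.
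$$
Take $c=\epsilon_0c_0$, and conclude by (F2) and \eqref{sum}.
\end{proof}

\section{Proof of the inequalities for cycles}

Let $X$ be as in Theorem \ref{chains}; we may take $\rho$ finite. Let $\kappa_0$ be given by Lemma \ref{real}, put $\kappa=(4k+10)\kappa_0$, and let $0<\kappa r\le s\le\rho/\kappa$. We state the first inequality for a single cycle, since this form is needed in Section 5.

\begin{proposition}\label{single}
Let $c$ be a $k$-cycle at scale $r$, and let $\phi$ be any $\kappa_0$-realization of its simplices and their faces. Suppose that $m=2+|c|+\Fill(\phi(c))$ is finite. Then $c=\partial b$ for a chain $b$ at scale $s$ with $|b|\le Cm\log^{k+1}m$, where $C=C(k,A,r)$.
\end{proposition}

\begin{proof}
By Lemma \ref{thick}, $\epsilon_0\phi(c)$ has a filling $T$ of mass at most $m$ which is thick up to scale $\rho$. The balls of radius $2\kappa_0r$ about the vertices of $c$ cover the support of the staircase \eqref{AW}, and they cover the $r$-neighborhood of $\spt\partial T$. In the rest of $\spt T$, a set with mutual distances greater than $2r$ has at most $m/(\theta r^{k+1})$ points. So $T$ and the staircase are supported in a union of at most $Cm$ balls of radius $2\kappa_0r$.

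Divide the metric by $2\kappa_0r$ and apply Lemma \ref{stairs}(b) with $d=1$. The resulting chain $b$ has the required norm, and in the original metric it is at scale $(2k+5)\cdot2\kappa_0r\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chains}]
Let $\phi$ be the realization of Lemma \ref{real}. Since $\M(\phi(c))\le\kappa_0r^k|c|$, inequality \eqref{first} follows from Proposition \ref{single}.

For \eqref{second}, let $z$ be a $k$-cycle of mass at most $x$. Write $z=z'+\sum y_n$ as in Lemma \ref{thick}, with $\tau=\rho$. By $(E_k)$ and (F2),
\begin{equation}\label{thin}
\Fill(z-z')\le A\rho\sum\M(y_n)\le2A\rho x.
\end{equation}
Lemma \ref{approx}, with $t=r/(2k+2)$, gives a cycle $c$ at scale $r$ such that both $|c|$ and $\Fill(z'-\phi(c))$ are at most $Cx\log^kx$. If $c=\partial b$ at scale $s$, then $\phi(b)$ fills $\phi(c)$ and has mass at most $\kappa_0s^{k+1}|b|$. Adding the three fillings proves \eqref{second}.

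If $k=1$, then $z$ is a countable sum of closed Lipschitz curves whose lengths add up to $\M(z)$ \cite[Theorems 3.2 and 5.3]{BDP}. Those of length at most $r$ are filled by $(E_1)$, with total mass at most $Cx$. Cut the others into arcs of length at most $r$, using at most $2x/r$ arcs in all. The pairs of endpoints form a cycle $c$ at scale $r$. Each arc differs from the realization of its edge by a cycle of mass at most $3r\le\rho$. So $|c|$ and $\Fill(z-\phi(c))$ are at most $Cx$, and we finish as before.
\end{proof}

The logarithms entered only through the number $N$. If $X$ is doubling at scales below $\rho$, the centers of the covering balls can be taken to form a maximal separated set. Then $N$ is bounded in terms of the doubling constant, and we obtain $F_{r,s}\equiv F_X$.

\begin{proof}[Proof of Theorem \ref{lip}]
Here constants depend only on $k$ and $a$. Extending one dimension at a time, assign a $C\diam\sigma$-Lipschitz singular simplex, compatibly with faces, to each $\sigma$ of dimension at most $k+1$ and diameter at most $\rho_1/C$. The associated currents form a realization $\phi$. By induction on $k$ we may assume $(E_{k-1})$, which is an empty condition for $k=1$.

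Let $z$ be a $k$-cycle of mass $m^k$, with $m/\rho_1$ small. Lemma \ref{thick}, with $\tau=m/4$, gives
$$
z=z'+\sum y_n,\qquad\sum\M(y_n)^{(k+1)/k}\le\tfrac12m^{k+1}.
$$
Lemma \ref{approx}, with $t=m/4$, gives a cycle $c$ at scale $Cm$ with $|c|\le C$ and $\Fill(z'-\phi(c))\le Cm^{k+1}$. Split $c$ into connected components, two simplices being adjacent when they share a vertex. Each component is a cycle of diameter at most $Cm$, and bounds its cone from one of its vertices. Applying $\phi$ to these cones shows that $\Fill(z')\le Cm^{k+1}$.

Now treat every $y_n$ in the same way, and continue. The fillings produced in the $i$-th round have total mass at most $C2^{-i}m^{k+1}$. The cycles $y$ left over after this round satisfy $\sum\M(y)^{(k+1)/k}\le2^{-i}m^{k+1}$. In any Banach space, every $k$-cycle $y$ has a filling of mass at most $C_k\M(y)^{(k+1)/k}$ \cite[Corollary 1.3]{We1}. Embedding $X$ in a Banach space, we see that the series of leftover cycles converges absolutely on each test form, and that its sum tends weakly to zero as $i\to\infty$. So the sum of all the fillings has boundary $z$. It is integral by (F2), and its mass is at most $Cm^{k+1}$.
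\end{proof}

\section{Construction of a combinatorial disc}

We turn to Theorem \ref{discs}, beginning with the easier inequality $\delta_X\prec\delta_r$. Cut a Lipschitz loop $\gamma$ of length at most $x$ into $n\le x/r+3$ arcs of length at most $r$. The endpoints form a loop in $P_r$. If $\delta_r(n)$ is finite, take a filling of this loop of area at most $\delta_r(n)$.

Represent each edge of $P_r$ by a Lipschitz path of length at most $2r$. This maps the edges and the collapsed triangles of the filling to $X$, with area zero. The boundary of each remaining triangle becomes a loop of length at most $6r$. The annulus between the boundary of the filling and $\gamma$ is divided into $n$ regions, with boundaries of length at most $3r$. Filling all these loops with Lipschitz discs, we get
$$
\delta_X(x)\le\bigl(\delta_X(6r)+1\bigr)\bigl(\delta_r(n)+n\bigr).
$$

For the other inequality, rescale the metric so that $r=10$. We will color the vertices of a fine triangulation of the disc with few colors, each color class being connected. Euler's formula then bounds the number of triangles with three colors, and this is why no logarithm appears. The idea of cutting a diagram along level curves of the distance to its boundary is taken from Papasoglu \cite{Pa1}.

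\begin{lemma}\label{disc}
Let $u\colon D^2\to X$ be a Lipschitz disc of area $a$. Let $p_1,\dots,p_n$ divide $\partial D^2$ into arcs whose images have diameter at most 1. Then the loop $u(p_1),\dots,u(p_n)$ has a filling in $P_{10}$ of area at most $2n+44(a+2)$.
\end{lemma}

\begin{proof}
We first show that for every large integer $R$ there is a triangulation $\Delta$ of the disc, with the $p_i$ among its vertices and with at most $11(a+2)R^2$ triangles, such that
\begin{equation}\label{mesh}
d(u(v),u(v'))\le d_\Delta(v,v')/R+1/2
\end{equation}
for all vertices $v,v'$. Here $d_\Delta$ is the combinatorial distance in the 1-skeleton.

Identify $D^2$ with the unit square by a bi-Lipschitz map. For a seminorm $\omega$ on $\mathbb R^2$, let $J(\omega)$ be $\pi$ divided by the Lebesgue measure of its unit ball. The function $J$ is continuous and monotone, and $a$ is the integral of $J$ applied to the metric differential of $u$ \cite{Ki}.

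The distances to the points of a finite $\frac18$-dense subset of $u(D^2)$ define a 1-Lipschitz map $\Psi$ from $X$ to a finite-dimensional space with the maximum norm. On $u(D^2)$ it decreases distances by at most $\frac14$. Extend $\Psi\circ u$ to a Lipschitz map of the plane and mollify it. The derivatives converge boundedly almost everywhere, so we obtain a smooth map $f$ with
$$
d(u(p),u(q))\le\|f(p)-f(q)\|+\tfrac12,\qquad\int_{D^2}J(\|Df(\cdot)\|)\le a+1.
$$
By uniform continuity of $Df$, we can divide the square into small squares $Q$, and choose norms $\omega_Q$ on $\mathbb R^2$, so that $\|Df(\cdot)\|\le\omega_Q$ on $Q$ and $\sum|Q|J(\omega_Q)\le a+2$. Here $|Q|$ is the Lebesgue measure.

The unit ball of $\omega_Q$ contains a centered parallelogram of at least half its measure, given by an Auerbach basis. Shrink this parallelogram by the factor $2R$, and cut $Q$ by the grid of its translates. The cells have $\omega_Q$-diameter at most $1/R$, and there are at most $\frac8\pi R^2|Q|J(\omega_Q)+O(R)$ of them. Take the $p_i$ and all corners of cells as vertices, and triangulate each cell by coning its boundary from an interior point. A cell interior to its square gives four triangles, and the other cells give $O(R)$ triangles in all. Since $32/\pi<11$, this is the required triangulation.

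Next we color the vertices. Extend the function $d_\Delta(\cdot,\partial\Delta)$ affinely over the triangles. Its level sets at half-integers consist of disjoint simple closed curves. The length of such a curve will mean the number of triangles it crosses. Each edge and each triangle is crossed by at most one curve, and at most once. So we can select a residue class of levels modulo $R$ whose curves have total length at most $11(a+2)R$. Call a selected curve \emph{short} if its length is at most $R$, and \emph{long} otherwise. Let $\Omega$ be the graph spanned by the vertices which are not enclosed by any short curve.

Consider a long curve which is not enclosed by a short one. The edges it crosses lie in $\Omega$, and the lower endpoints of two consecutive ones are equal or adjacent. Mark the lower endpoint of every $R$-th of these edges. Doing this for all such curves gives at most $22(a+2)$ marks.

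Every vertex $v$ of $\Omega$ is within distance $2R$, in $\Omega$, of a mark or of $\partial\Delta$. Indeed, a shortest path from $v$ to $\partial\Delta$ meets each level at most once, and both its ends are outside every short curve. So it crosses no short curve, and it stays in $\Omega$. Within $R$ steps it reaches $\partial\Delta$ or crosses a long curve, and in the second case at most $R$ more steps lead to a mark.

Use one color for the vertices of each boundary arc $[p_i,p_{i+1})$, and label this color with the point $u(p_i)$. Use a new color for each interior mark $v$, and label it with $u(v)$. Choose a forest of shortest paths in $\Omega$ rooted at the vertices colored so far, and give each vertex of $\Omega$ the color of its root. By \eqref{mesh}, the label of each $v\in\Omega$ is within $7/2$ of $u(v)$.

Now consider an outermost short curve. The vertices it encloses span a connected graph. The outer endpoints of the edges it crosses lie in $\Omega$, at mutual distances at most $R$. Give all the enclosed vertices the color of one of these outer endpoints. When this is done for all outermost short curves, every vertex is colored and every color class spans a connected graph.

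If an edge has two colors, they are the colors of two vertices of $\Omega$ at distance at most $R$. So their labels are at distance at most $\frac72+\frac32+\frac72<10$. The labels therefore define a simplicial map $\Delta\to P_{10}$, which fills the given loop.

Only triangles with three colors contribute to its area. To count them, form the plane graph consisting of $\partial\Delta$ and of the segments which join the barycenter of each triangle to the midpoints of its two-colored edges. All its vertices have degree 2 or 3, and each three-colored triangle gives a vertex of degree 3. Since the color classes are connected, the graph has one bounded complementary region for each color. By Euler's formula, the number of vertices of degree 3 is at most twice the number of colors, and so at most $2n+44(a+2)$.
\end{proof}

Finally, let $w$ be a loop with $n$ edges in $P_{10}$. Replace each edge by a Lipschitz path of length at most 12, divided into 12 arcs of equal length. If $\delta_X(12n)$ is finite, the resulting loop bounds a disc of area at most $\delta_X(12n)+1$, to which we apply Lemma \ref{disc}. Each edge of $w$ forms a loop of 13 edges with its subdivided path, and this loop is filled in $P_{10}$ by the cone from the midpoint of the path. Therefore
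$$
\delta_{10}(n)\le44\,\delta_X(12n)+37n+132,
$$
and Theorem \ref{discs} is proved.

\section{Construction of the examples}

The examples are made from the manifolds which show that Gromov's systolic estimate is sharp. For every $m\ge2$ there are $\eta>0$ and closed oriented hyperbolic $m$-manifolds of arbitrarily large volume whose injectivity radius is at least $\eta$ times the logarithm of the volume. They are congruence coverings of a compact arithmetic manifold; see \cite[3.C.6]{Gr2} and \cite{Mu}.

Fix $R\ge10$, and rescale such a manifold so that its injectivity radius is $R$. Call the result $M$, its curvature $-\mu^2$ and its volume $V$. The hyperbolic volume $\mu^mV$ grows at least exponentially with $\mu R$. So for fixed $R$ we can make $V$ arbitrarily large, with $\mu\ge1$ and
\begin{equation}\label{curv}
\mu\ge\eta R^{-1}\log V.
\end{equation}
Balls of radius at most $R/2$ in $M$ are convex, and isometric to balls of the universal cover. A tuple of diameter at most 1 spans a straight simplex, defined by iterated geodesic coning, and straightening commutes with boundaries. A straight $m$-simplex has volume at most $v_m\mu^{-m}$, where $v_m$ depends only on $m$ \cite[6.1]{Th}.

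Let $W$ be one of the following, with its length metric:
\begin{enumerate}
\item $M$ with $m=k+1$, minus an open ball about a point $o$, whose radius is chosen so that $\partial W$ is a round sphere of curvature 1 (a circle of length $2\pi$ if $k=1$);
\item $M$ itself, with $m=k\ge2$.
\end{enumerate}
In the first case the ball has radius at most 1 and bounded volume, so we may assume $\vol W\ge V/2$. In both cases $W$ has the following property.

\begin{enumerate}
\item[$(*)$] A set $Y\subset W$ of diameter at most $d\le R/10$ can be moved either to a point or into $\partial W$, by a homotopy which is 1-Lipschitz in space and $d$-Lipschitz in time.
\end{enumerate}

Indeed, if some $y\in Y$ is farther than $d$ from $\partial W$, we contract $Y$ along geodesics in $B(y,d)$. Otherwise $Y$ and the shortest paths of $W$ between its points lie in $B(o,R/2)$. We then retract radially onto smaller and smaller balls about $o$, which does not increase lengths.

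For $L\ge2$, let $Z=Z(W,L)$ be $[0,L]\times W$ with $\{0\}\times W$ collapsed to an apex, and with the length metric
$$
dt^2+\min(t,1)^2g_W.
$$
Thus $Z$ is a long cylinder closed at one end by a cone.

\begin{lemma}\label{piece}
A $k$-cycle $z$ in $Z$ supported in $\{t\le\tau\}$ has $\Fill(z)\le C\tau\M(z)$. Moreover, $Z$ satisfies $(E_k)$ with constants $A_0$ and $\rho_0\le1$. The constants $C$, $A_0$ and $\rho_0$ depend only on $k$.
\end{lemma}

\begin{proof}
The maps $(t,w)\mapsto(\min(t,e),w)$ are 1-Lipschitz. Letting $e$ decrease to 0 and using (F3) gives the first assertion.

Let $Y\subset Z$ have diameter at most $d\le1/20$. We claim that $Y$ contracts to a point by a homotopy which is $C$-Lipschitz in space and $Cd$-Lipschitz in time. Let $t_0$ be the infimum of $t$ on $Y$. If $t_0\le20d$, push $Y$ to the apex. Otherwise put $f=\min(t_0,1)\ge20d$. Geodesics between points of $Y$ stay where $\min(t,1)\ge f/2$. So the projection $Y\to W$ is $(2/f)$-Lipschitz, and its image has diameter at most $2d/f\le1/10$. Push $Y$ down to the level $t_0$, where the inclusion of $W$ is $f$-Lipschitz. Then use $(*)$, followed if necessary by a geodesic contraction in the round sphere $\partial W$.

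The claim shows that $Z$ is Lipschitz $k$-connected up to scale $1/40$, with a uniform constant, so Theorem \ref{lip} applies.
\end{proof}

Given pieces $Z_i=Z(W_i,L_i)$ and numbers $a_i\ge1$, multiply the metric of $Z_i$ by $a_i$ and attach its apex to the point $i$ of the ray $[0,\infty)$. The resulting space $X$ is proper, geodesic and contractible. The restriction of a cycle of positive dimension to a piece equals its image under the retraction onto that piece, so it is a cycle. What remains is a cycle in the ray, hence zero. Thus every such cycle is a sum of cycles in the pieces, with masses adding up, and $X$ satisfies $(E_k)$ with constants $A_0$ and $\rho_0$.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
We use pieces of the first kind. We begin with an upper bound which does not depend on $L$ or $\mu$. There is $C_1\ge10$, depending only on $k$, such that if $x\ge1$ and $R=C_1x$, then every $k$-cycle $z$ in $Z$ of mass at most $x$ satisfies
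\begin{equation}\label{upper}
\Fill(z)\le C(R+V)x.
\end{equation}
By \eqref{thin} we may assume that $z$ is thick up to scale $\rho_0$. Its support is then covered by $Cx$ unit balls. Grouping together the balls which meet, we split $z$ into cycles with disjoint supports, each of diameter at most $d=R/10$ if $C_1$ is large.

Let $y$ be one of them. If its support meets $\{t\le1+d\}$, then Lemma \ref{piece} fills it with mass at most $CR\,\M(y)$. Otherwise, push it to one level of the cylinder and apply $(*)$. At the cost $CR\,\M(y)$, it becomes either zero or $e$ times the fundamental cycle of $\partial W$, with $|e|\le C\M(y)$. The latter bounds $e$ times the fundamental chain of $W$. This proves \eqref{upper}.

Put $a_1=2$, $x_i=a_i^{k+1}$, $a_{i+1}=x_i/\rho_0$ and $R_i=C_1x_i$. The manifolds $M_i$ will be chosen successively, and we take $L_i=2+\mu_i^{k+1}V_i$. To fill a cycle of mass at most $x_i$ in $X$, use the first assertion of Lemma \ref{piece} in the pieces before $Z_i$, and \eqref{upper} in $Z_i$. In a later piece $Z_l$ use $(E_k)$, which holds there up to the mass $(\rho_0a_l)^k\ge x_i$. We obtain
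$$
F_X(x_i)\le K_iV_i,
$$
where $K_i$ depends only on $i$ and on the earlier pieces. In particular, $F_X$ is finite.

Now fix $0<r\le s$, and let $i$ be so large that $s/a_i\le1/10$. We measure distances in $Z_i$ before rescaling. Triangulate the sphere $\{L_i\}\times\partial W_i$ by spherical simplices of diameter at most $r/a_i$, using at most $n_i=C(a_i/r)^k$ of them. Its fundamental cycle $c$ is at scale $r$ in $X$, and $n_i=o(x_i)$.

Suppose that $c=\partial b$ at scale $s$, with $|b|\le L_i-2$. Discard the connected components of $b$ which have no vertex in common with $c$. The rest of $b$ lies in the part $\{t\ge2\}$ of $Z_i$. Project it to $W_i$ and straighten it in $M_i$, obtaining a $(k+1)$-current $S$.

None of the straight simplices contains $o$. Otherwise its vertices would lie within $1/10$ of $o$. Their mutual distances in $W_i$ are at most $1/10$, so by radial projection to $\partial W_i$ their directions at $o$ make angles of at most $1/10$. Then their convex hull misses $o$, a contradiction.

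On the other hand, the straightening of $c$ bounds a polyhedron $\Pi$, star-shaped about $o$, which lies in the closure of the deleted ball and has $o$ in its interior. The cycle $S-\Pi$ is a multiple of the fundamental cycle of $M_i$, and its multiplicity near $o$ is $\pm1$. So $S$ has multiplicity $\pm1$ on $W_i$, and
$$
V_i/2\le\M(S)\le|b|\,v_{k+1}\,\mu_i^{-k-1}.
$$
Fillings with $|b|>L_i-2$ have $|b|>\mu_i^{k+1}V_i$. In either case \eqref{curv} gives
$$
F_{r,s}(n_i)\ge\eta'R_i^{-k-1}V_i\log^{k+1}V_i,
$$
where $\eta'>0$ depends only on $k$.

The numbers $R_i$, $x_i$ and $K_i$ are fixed before $M_i$ is chosen. By the hypothesis on $h$, we can take $V_i$ so large that the right hand side exceeds $i\,h(x_i+iK_iV_i)+x_i$. Given $C$, we have $C\le i$ and $Cn_i\le x_i$ for all large $i$, and then the required inequality holds at $x=n_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
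We use pieces of the second kind, with $R=10$ and $a_i=1$. Put $n_i=\mu_i^kV_i/(2v_k)$. By \eqref{curv} and the hypothesis on $g$, we can choose the $M_i$ so that $V_i\ge2$, both $V_i$ and $n_i$ increase to infinity, and $n_i\ge i\,g(iV_i)$. Put $L_0=2$ and
$$
L_i=1+i\,(n_i+V_i+L_{i-1})^4.
$$
The fundamental cycle of $\{L_i\}\times M_i$ has mass $V_i$. By the constancy theorem, any filling of it has multiplicity $\pm1$ on the whole cylinder of $Z_i$. Hence
\begin{equation}\label{big}
F_X(V_i)\ge L_i-1.
\end{equation}

Let $r,s$ be as in Theorem \ref{chains}, so that $r\le1$, and let $c$ be a connected $k$-cycle at scale $r$ with $|c|\le n_i$. Its diameter is at most $n_i$.

Suppose first that $c$ lies in the part $\{t\ge2\}$ of a piece $Z_l$ with $l\ge i$. Realize it by straight simplices of the nonpositively curved product $[2,L_l]\times M_l$. These project to straight simplices of $M_l$. So $\phi(c)$ projects to a top-dimensional cycle of mass at most $n_iv_k\mu_l^{-k}<V_l$, which must be zero. Pushing $\phi(c)$ to one level then shows that $\Fill(\phi(c))\le Cn_i^2$.

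In the remaining case, $c$ has a vertex within $L_{i-1}$ of the ray. Take the realization of Lemma \ref{real}. Then $\phi(c)$ is supported within $L_{i-1}+Cn_i$ of the ray, and Lemma \ref{piece} gives $\Fill(\phi(c))\le Cn_i(n_i+L_{i-1})$.

An arbitrary cycle with $|c|\le n_i$ has at most $n_i$ components. Applying Proposition \ref{single} to each of them, we obtain
$$
F_{r,s}(n_i)\le C(n_i+L_{i-1})^4,
$$
with $C$ independent of $i$. So $F_{r,s}$ is finite, and $F_X$ is finite by \eqref{second}. Comparing the last bound with \eqref{big}, and recalling that $n_i\ge i\,g(iV_i)$, we see that the required inequality holds at $x=V_i$ for all large $i$.
\end{proof}

\end{document}
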